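\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{statement}{Statement S}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\lon}{\lambda_{\rm ON}}
\newcommand{\loff}{\lambda_{\rm OFF}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rotating a dihedral obstacle in a disk]{Rotating a dihedral obstacle in a disk: counterexamples for the first Dirichlet eigenvalue of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

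\begin{abstract}
Let an obstacle with dihedral symmetry $\mathbb D_n$ turn about its center, which is placed off center in a disk. The main theorem of Chorwadwala and Ghosh (arXiv:2108.04039) asserts that the first Dirichlet eigenvalue of the $p$-Laplacian on the remaining domain is largest in the ON position, smallest in the OFF position, and monotone in between. We do not give a simpler proof of this theorem, because it is false. For every $1<p<\infty$, and for infinitely many $n$ of each parity, we construct strictly convex analytic obstacles for which the ON position has a strictly smaller eigenvalue than the OFF position. For $p=2$ this happens for every even $n\ge4$. We locate the sign error in the original argument, and we prove that the asserted inequality between two fixed positions does hold when $p$ is large enough.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

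Fix $1<p<\infty$ and write $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. On a bounded domain $\Om\subset\R^2$, the problem
\begin{equation}\tag{E}
-\Delta_pu=\la|u|^{p-2}u\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om
\end{equation}
has the least eigenvalue
\begin{equation}\label{vari}
\la_1(\Om)=\inf\Big\{\int_\Om|\nabla u|^p\ :\ u\in W^{1,p}_0(\Om),\ \|u\|_p=1\Big\}.
\end{equation}
Its eigenfunctions are the multiples of one positive function \cite{Lindqvist}.

For a disk with a circular hole and $p=2$, Hersch \cite{Hersch} showed that $\la_1$ is largest when the two circles are concentric. Harrell, Kr\"oger and Kurata \cite{HKK} and Kesavan \cite{Kesavan} proved that it decreases strictly as the hole moves outwards. Anoop, Bobkov and Sasi \cite{ABS} obtained this for all $p$. A hole that is not circular can also be rotated, and we study rotations in the setting of \cite{CG}. We identify $x=(x_1,x_2)$ with $z=x_1+ix_2$, write $D(y,r)$ for the open disk with center $y$ and radius $r$, and put $D_a=D(0,a)$. The angle $\theta$ is measured from the \emph{negative} $x_1$-axis.
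\begin{description}
\item[A0] $P=\{-re^{i\theta}:0\le r<f(\theta)\}$, where $f$ is positive, $2\pi$-periodic and of class $C^2$.
\item[A1] $P$ is invariant under a dihedral group $\mathbb D_n$, $n\ge2$, with center $0$.
\item[A2] $f$ is strictly monotone between consecutive axes of this group.
\item[D] $B=D(-c,R)$, where $c>0$ and $c+\max f<R$.
\end{description}
We call such a pair $(B,P)$ \emph{admissible of order $n$}. Every admissible pair satisfies the hypotheses of \cite[Theorem 1.1]{CG}.

\begin{definition}
The obstacle $P$ is in the \emph{ON position} if $f(0)=\max f$, and in the \emph{OFF position} if $f(0)=\min f$.
\end{definition}

Starting from the OFF position, put
\[
P_t=e^{it}P,\qquad \Om_t=B\setminus\overline{P_t},\qquad \loff=\la_1(\Om_0),\qquad\lon=\la_1(\Om_{\pi/n}).
\]
The function $t\mapsto\la_1(\Om_t)$ has period $2\pi/n$. It is even, since $\Om_{-t}$ is the mirror image of $\Om_t$.

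The ON and OFF positions come from El Soufi and Kiwan \cite{EK}. For $p=2$, they proved that these are the extremal positions when the obstacle and the outer domain have the same center and the same dihedral symmetry. Anoop and Ashok Kumar \cite{AA} used polarization to prove a monotonicity result that corresponds to $n=1$. For the off-center disk, Chorwadwala and Roy \cite{CR} stated the analogous result for $p=2$ and even $n$, and conjectured it for odd $n$. The main theorem of Chorwadwala and Ghosh reads as follows.

\begin{statement}[{\cite[Theorem 1.1]{CG}}]
For all $n\ge2$ and $1<p<\infty$, the function $t\mapsto\la_1(\Om_t)$ is nondecreasing on $[0,\pi/n]$. Thus $\lon$ is its maximum and $\loff$ is its minimum. For $p>3/2$ the monotonicity is strict, and the extrema occur only when an axis of $P_t$ contains a diameter of $B$.
\end{statement}

Our aim was to find a simpler proof of Statement S. It turns out that it has no proof: even its consequence $\lon\ge\loff$ fails, for every $p$.

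\begin{theorem}[Reversal for every $p$]\label{allp}
Let $1<p<\infty$. For infinitely many even $n$ and infinitely many odd $n$, there is an admissible pair of order $n$, with $P$ strictly convex and $\pa P$ analytic, such that $\lon<\loff$.
\end{theorem}

For the Laplacian we can name the orders of symmetry.

\begin{theorem}[The case $p=2$]\label{laplace}
Let $p=2$. There are admissible pairs of order $n$, with $P$ strictly convex and $\pa P$ analytic, with the following properties.
\begin{enumerate}[(i)]
\item For every even $n\ge4$ and every odd $n\ge115$, there is a pair with $\lon<\loff$.
\item For every $n\ge115$, there is a pair for which $\la_1(\Om_t)$ attains a global extremum at a position where no axis of $P_t$ contains a diameter of $B$.
\end{enumerate}
\end{theorem}

Hence the theorem of \cite{CR} for even $n$ and its conjecture for odd $n$ fail as well. We know of no earlier counterexample. The results of \cite{EK,AA} are not affected, and we have not tried to lower the number $115$.

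Our obstacles are the perturbed disks $r<a+\ep\cos n\theta$. By Hadamard's formula, the sign of $\lon-\loff$ is that of the $n$th Fourier coefficient of $|\nabla u|^p$ on the inner circle of an eccentric annulus. We let the outer disk tend to a half-plane. If the hole touches the limiting line, this boundary function is analytic on one side of the circle and vanishes to infinite order on the opposite side. The idea behind Pringsheim's theorem on series with nonnegative coefficients then forces negative coefficients. For $p=2$ we instead compute the coefficients for a small hole by the classical method of images.

\subsection*{What remains true:} The inequality in Statement S is correct if the two domains are fixed first and $p$ is then taken large.

\begin{theorem}\label{largep}
Let $(B,P)$ be admissible of order $n\ge2$, and let $0\le s<t\le\pi/n$. There is $p_0=p_0(B,P,s,t)$ such that $\la_1(\Om_s)<\la_1(\Om_t)$ for all $p\ge p_0$.
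\end{theorem}

Section \ref{prelim} contains the reduction to a Fourier coefficient, the standard results we quote, and two elementary lemmas. The theorems are proved in Section \ref{main}, and Remark \ref{error} explains the error in \cite{CG}. Our proofs use no result of \cite{CG} or \cite{CR}.

\section{Preliminaries}\label{prelim}

Throughout, $\beta=1/(p-1)$. Gradients on the circle $\pa D_a$ are taken from outside $D_a$. When $a$ is understood, we write
\[
I_n(v)=\frac1{2\pi}\int_{-\pi}^{\pi}|\nabla v(-ae^{i\theta})|^p\cos n\theta\,d\theta .
\]
Multiplying $v$ by a positive constant does not change the sign of $I_n(v)$.

\subsection{Shape derivative formula:}
Let $\Om$ be a smooth bounded domain with outer unit normal $\eta$ and first eigenfunction $u$. Then $u\in C^1(\overline\Om)$ by \cite{Lieberman}. For $X\in C_c^\infty(\R^2;\R^2)$, Hadamard's formula \cite{GS} states that
\begin{equation}\label{hadamard}
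\frac{d}{d\ep}\Big|_{\ep=0}\la_1\big((\mathrm{id}+\ep X)(\Om)\big)=-\frac{p-1}{\|u\|_p^p}\int_{\pa\Om}|\nabla u|^p\langle X,\eta\rangle\,dS .
\end{equation}

For $n\ge2$ consider the obstacles
\[
P^\ep=\{-re^{i\theta}:0\le r<a+\ep\cos n\theta\}.
\]
The pair $(D(-c,R),P^\ep)$ is admissible of order $n$ whenever
\begin{equation}\label{param}
c>0,\qquad 0<(n^2+1)\ep<a,\qquad c+a+\ep<R .
\end{equation}
In this range $f=a+\ep\cos n\theta$ satisfies $f>0$ and $f-f''>0$. Hence $f^2+2f'^2-ff''>0$, so the analytic curve $\pa P^\ep$ has positive curvature. The obstacle $P^\ep$ is in the ON position. Its rotation by $\pi/n$ is $P^{-\ep}$, which is in the OFF position.

\begin{lemma}\label{reduction}
Let $a,c>0$, $a+c<R$ and $B=D(-c,R)$. Let $u$ be a positive first eigenfunction of $B\setminus\overline{D_a}$. If $I_n(u)\neq0$, then for all small $\ep>0$ the difference $\lon-\loff$ for the pair $(B,P^\ep)$ has the sign of $I_n(u)$.
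\end{lemma}

\begin{proof}
Choose $X$ vanishing near $\pa B$, with $X(-ae^{i\theta})=-e^{i\theta}\cos n\theta$. For small $|\ep|$, the map $\mathrm{id}+\ep X$ takes $B\setminus\overline{D_a}$ onto $B\setminus\overline{P^\ep}$. At the point $-ae^{i\theta}$ we have $\eta=e^{i\theta}$, so $\langle X,\eta\rangle=-\cos n\theta$. By \eqref{hadamard},
\[
\lon-\loff=\la_1(B\setminus\overline{P^\ep})-\la_1(B\setminus\overline{P^{-\ep}})=\frac{4\pi a(p-1)}{\|u\|_p^p}\,I_n(u)\,\ep+o(\ep).\qedhere
\]
\end{proof}

\subsection{Auxiliary results:}
Equations and inequalities involving $\Delta_p$ are meant in the weak sense. We use the following standard facts.

\begin{proposition}\label{standard}\leavevmode
\begin{enumerate}[(i)]
\item \emph{(Comparison.)} Let $O$ be bounded and open, and let $v_1,v_2\in C(\overline O)\cap C^1(O)$. If $-\Delta_pv_1\le-\Delta_pv_2$ in $O$ and $v_1\le v_2$ on $\pa O$, then $v_1\le v_2$ in $O$.
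\item \emph{(Harnack's inequality \cite{Trudinger}.)} Let $v\ge0$ solve $-\Delta_pv=\mu v^{p-1}$ in a domain $O$, where $0\le\mu\le\mu_0$. For compact $K\subset O$ we have $\max_Kv\le C(p,\mu_0,K,O)\min_Kv$.
\item \emph{(Hopf's lemma \cite{Vazquez}.)} Let $v$ be positive and $p$-harmonic in a disk, and $C^1$ on its closure. Then $\nabla v\ne0$ at every boundary point where $v=0$.
\item \emph{(Local $C^{1,\alpha}$ estimates \cite{Tolksdorf,Lieberman}.)} Let $O$ be a disk and $K\subset O$ compact. Suppose that $v\in W^{1,p}(O)\cap C(O)$ vanishes on $O\cap\overline{D_a}$, and that $|v|\le M$ and $|\Delta_pv|\le M$ in $O\setminus\overline{D_a}$. Then $\|v\|_{C^{1,\alpha}(K\setminus D_a)}\le C$, where $\alpha>0$ and $C$ depend only on $p,a,M,K,O$.
\item \emph{(Analyticity \cite{Morrey}.)} Let $v$ be $p$-harmonic on one side of a circular arc, $C^{1,\alpha}$ up to the arc, and zero on it. Then $v$ is real analytic up to the arc near each interior point of the arc where $\nabla v\neq0$.
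\end{enumerate}
\end{proposition}

Part (i) follows by testing with $(v_1-v_2-\ep)^+$. In (v), near the point in question, $v$ solves
\[
\Delta v+(p-2)|\nabla v|^{-2}\langle D^2v\,\nabla v,\nabla v\rangle=0 .
\]
This equation is uniformly elliptic with H\"older coefficients, so $v$ is $C^{2,\alpha}$ up to the arc \cite[Lemma 6.18]{GT}. It is also analytic in $(\nabla v,D^2v)$ where $\nabla v\ne0$, so Morrey's theorem on analytic elliptic Dirichlet problems applies.

\subsection{A barrier at the circle:}

\begin{lemma}\label{barrier}
Let $0<a\le1$, and let $G$ be an open set disjoint from $\overline{D_a}$. Let $v\in C(\R^2)\cap C^1(G)$ be nonnegative and zero outside $G$, with $-\Delta_pv\le v^{p-1}$ in $G$. For $\phi\in\R$ and $0\le\tau<s\le a$,
\[
v\big((a+\tau)e^{i\phi}\big)\le C_0\,\frac\tau s\,\sup_{D(ae^{i\phi},3s)}v ,
\]
where $C_0$ depends only on $p$.
\end{lemma}

\begin{proof}
The radial function $\Psi(r)=K(1-r^{-\beta})$ satisfies $-\Delta_p\Psi=(p-1)(K\beta)^{p-1}r^{-p-1}$. Fix $K=K(p)$ so that $\Psi(2)\ge1$ and $-\Delta_p\Psi\ge1$ for $1\le r\le2$. Let $M$ be the supremum in the statement and put $y=(a-s)e^{i\phi}$. Then $D(y,s)\subset D_a$ and $D(y,2s)\subset D(ae^{i\phi},3s)$.

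In $O=G\cap D(y,2s)$, the function $\Phi(x)=M\Psi(|x-y|/s)$ satisfies
\[
-\Delta_p\Phi\ge s^{-p}M^{p-1}\ge-\Delta_pv .
\]
At each point of $\pa O$, either $v=0\le\Phi$ or $v\le M\le\Phi$. By comparison, $v\le\Phi$ in $O$. Thus $v((a+\tau)e^{i\phi})\le M\Psi(1+\tau/s)\le K\beta M\tau/s$.
\end{proof}

\subsection{Functions with nonnegative Fourier coefficients:}
The next lemma is a variant of Pringsheim's theorem. Its proof is the classical argument that recovers the moments of a distribution from its characteristic function; see \cite{Lukacs}.

\begin{lemma}\label{pringsheim}
Let $W:\R\to\R$ be continuous, even and $2\pi$-periodic, with only finitely many negative Fourier coefficients $\widehat W(n)$. Suppose that $h$ is real analytic near $0$, and that $W(\theta)-h(\theta)=O(|\theta|^k)$ as $\theta\to0$ for every $k$. Then $W=h$ near $0$.
\end{lemma}

\begin{proof}
After adding the same cosine polynomial to $W$ and $h$, we may assume that $\widehat W(n)\ge0$ for all $n\in\Z$. Fej\'er's theorem at $\theta=0$ gives $\sum\widehat W(n)<\infty$, so $W$ is the sum of its Fourier series. Hence, for $s>0$,
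\[
\sum_{n\in\Z}\widehat W(n)\Big(\frac{2\sin(ns/2)}s\Big)^{2k}=\frac{(-1)^k}{s^{2k}}\sum_{j=0}^{2k}(-1)^j\binom{2k}jW\big((k-j)s\big).
\]
As $s\to0$, the right side tends to $(-1)^kh^{(2k)}(0)$. By Fatou's lemma and the analyticity of $h$, there are $C,\sigma>0$ such that
\[
\sum_{n\in\Z}\widehat W(n)\,n^{2k}\le|h^{(2k)}(0)|\le C\,(2k)!\,\sigma^{-2k}\qquad(k\ge0).
\]
It follows that $\sum\widehat W(n)\cosh(n\sigma/2)<\infty$, so $W$ is real analytic. Then $W-h$ is analytic near $0$ and vanishes there to infinite order. It is therefore zero near $0$.
\end{proof}

\section{Main results}\label{main}

\subsection{From large disks to a half-plane}

\begin{proposition}\label{limit}
Let $0<a\le\frac12$, $H=\{x_1<\frac12\}$ and $G=H\setminus\overline{D_a}$. There is a nonnegative function $U\in C(\R^2)\cap C^{1,\alpha}_{\rm loc}(H\setminus D_a)$ with the following properties.
\begin{enumerate}[(i)]
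\item $U$ is $p$-harmonic in $G$, zero outside $G$, and even in $x_2$.
\item There are $\kappa,C_1>0$ with $\kappa(-\frac32-x_1)\le U(x)\le C_1(\frac12-x_1)$ in $H$.
\item If $n\ge2$ and $I_n(U)\ne0$, there are $R,c,\ep$ satisfying \eqref{param} such that $\lon-\loff$ for the pair $(D(-c,R),P^\ep)$ has the sign of $I_n(U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $R$ put
\[
c_R=R-\tfrac12-\tfrac1R,\qquad A_R=D(-c_R,R)\setminus\overline{D_a},\qquad d_R(x)=R-|x+c_R| .
\]
Then $a+c_R<R$, and $d_R\to\frac12-x_1$ locally uniformly as $R\to\infty$. Since $A_R\supset D(-c_R,R-2)$, scaling in \eqref{vari} gives $\la_1(A_R)\le CR^{-p}$. Let $u_R$ be the positive first eigenfunction of $A_R$ with $\max u_R=R$, extended by zero. It is even in $x_2$ by simplicity, and
\begin{equation}\label{rhs}
0\le-\Delta_pu_R\le C/R\quad\text{in }A_R .
\end{equation}
All constants below are independent of $R$.

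\emph{Upper bound.} The function $T=KR^{-\beta}(R^{1+\beta}-|x+c_R|^{1+\beta})$ satisfies
\[
-\Delta_pT=2\big(K(1+\beta)\big)^{p-1}/R,\qquad 0\le T\le K(1+\beta)\,d_R\qquad\text{in }D(-c_R,R).
\]
For a large fixed $K$, comparison gives $u_R\le T$ in $A_R$. Thus, for some $C_1\ge2$,
\begin{equation}\label{upper}
u_R\le C_1\max(d_R,0)\quad\text{in }\R^2 .
\end{equation}

\emph{Lower bound.} In the disk $|y|<1-2/R$, the function $v(y)=u_R(Ry-c_R)/R$ solves $-\Delta_pv=\mu v^{p-1}$ with $\mu=R^p\la_1(A_R)\le C$. By \eqref{upper}, it takes its maximum value $1$ in the fixed disk $|y|\le1-1/C_1$. Harnack's inequality gives $\kappa_0>0$ such that $u_R\ge\kappa_0R$ on the circle $|x+c_R|=R/2$ for all large $R$. Put $\kappa=2^{1-\beta}\kappa_0$. The function
\[
x\longmapsto\kappa\int_{|x+c_R|}^{R-2}(R/s)^\beta\,ds
\]
is $p$-harmonic in the ring $R/2<|x+c_R|<R-2$. It is zero on the outer circle and at most $\kappa_0R$ on the inner one. By comparison it lies below $u_R$, and so
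\begin{equation}\label{lower}
u_R\ge\kappa(d_R-2)\quad\text{in this ring}.
\end{equation}

\emph{Passage to the limit.} Each compact subset of $H$ lies in $D(-c_R,R)$ for large $R$. By \eqref{rhs}, \eqref{upper} and Proposition \ref{standard}(iv), there is a sequence $R\to\infty$ along which $u_R$ converges in $C^1$ on compact subsets of $H\setminus D_a$. The limit $U$ is locally $C^{1,\alpha}$ there. It is $p$-harmonic in $G$ by \eqref{rhs}, even in $x_2$, and zero on $H\cap\pa D_a$. Extend it by zero. Then \eqref{upper} and \eqref{lower} give (ii), and the upper bound in (ii) shows that $U$ is continuous across $\pa H$. This proves (i) and (ii).

For large $R$ we have $\la_1(A_R)\le1$, so Lemma \ref{barrier} applies to $u_R$. Take $s=a$, divide by $\tau$ and let $\tau\to0$. Since $\nabla u_R$ is radial on $\pa D_a$, this and \eqref{upper} bound $|\nabla u_R|$ on $\pa D_a$ uniformly in $R$. Also $\nabla u_R\to\nabla U$ at every point of $\pa D_a\setminus\{\frac12\}$. By dominated convergence, $I_n(u_R)\to I_n(U)$. Now (iii) follows from Lemma \ref{reduction}, applied to $A_R$ for one sufficiently large $R$ in the sequence.
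\end{proof}

\subsection{Negative Fourier coefficients}

\begin{proof}[Proof of Theorem \ref{allp}]
Take $a=\frac12$ in Proposition \ref{limit}, so that $\pa D_a$ touches $\pa H$ at $z=\frac12$. Define an even $2\pi$-periodic function by
\[
w(\theta)=|\nabla U(-\tfrac12e^{i\theta})|^p\quad(|\theta|<\pi),\qquad w(\pi)=0 .
\]
The set $G$ is connected and $U\not\equiv0$, so $U>0$ in $G$ by Harnack's inequality. By Proposition \ref{standard}(iii) and (v), the function $w$ is positive and real analytic on $(-\pi,\pi)$. We claim that
\begin{equation}\label{flat}
w(\pi+\phi)=O(|\phi|^k)\quad\text{as }\phi\to0,\text{ for every }k .
\end{equation}

For $0<\delta\le\frac16$, let $m(\delta)<\infty$ be the supremum of $U$ over the sector $|\arg z|\le\delta$. Let $0<|\phi|\le\frac1{12}$ and put $s=|\phi|/12$. The disk $D(\frac12e^{i\phi},3s)$ lies in the sector $|\arg z|\le2|\phi|$. Hence Lemma \ref{barrier} gives
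\begin{equation}\label{cusp}
U\big((\tfrac12+\tau)e^{i\phi}\big)\le12\,C_0\,\frac{\tau}{|\phi|}\,m(2|\phi|)\qquad(0\le\tau<s).
\end{equation}
Every point $(\frac12+\tau)e^{i\phi}$ of $G$ satisfies $0<\tau<\frac12(\sec\phi-1)\le\phi^2\le s$, and $U$ vanishes on the positive $x_1$-axis. Therefore
\[
m(\delta)\le12\,C_0\,\delta\,m(2\delta)\qquad(0<\delta\le\tfrac1{12}).
\]
By induction on $k$, we get $m(\delta)=O(\delta^k)$ for every $k$. Dividing \eqref{cusp} by $\tau$ and letting $\tau\to0$ gives $|\nabla U(\frac12e^{i\phi})|\le12C_0\,m(2|\phi|)/|\phi|$. This proves \eqref{flat}. In particular, $w$ is continuous.

Now consider the continuous even functions
\[
W_\pm(\theta)=w(\theta)\pm w(\theta+\pi),\qquad\text{for which}\qquad\widehat{W_\pm}(n)=\big(1\pm(-1)^n\big)I_n(U).
\]
Suppose that $I_n(U)<0$ for only finitely many even $n$. By \eqref{flat}, Lemma \ref{pringsheim} applies to $W_+$ with $h=w$. It gives $w(\theta+\pi)=0$ for all small $\theta$, which contradicts the positivity of $w$ on $(-\pi,\pi)$. So $I_n(U)<0$ for infinitely many even $n$. The same argument with $W_-$ gives infinitely many odd $n$. Proposition \ref{limit}(iii) completes the proof.
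\end{proof}

\subsection{An explicit computation for the Laplacian}

\begin{proposition}\label{explicit}
Let $p=2$ and $a=e^{-L}$ with $L\ge3$. After multiplication by a positive constant, the function $U$ of Proposition \ref{limit} satisfies
\begin{equation}\label{coefficient}
\Big|(-1)^na^{2-n}I_n(U)-\frac{n+1-4L}{L^2}\Big|\le2000\,e^{-L}\Big(\frac{10}9\Big)^n\qquad(n\ge3).
\end{equation}
\end{proposition}

\begin{proof}
Note that $a<\frac1{20}$. Continue $U|_H$ by odd reflection in the line $x_1=\frac12$. The result, still called $U$, is harmonic in $G'=\{|z|>a,\ |z-1|>a\}$, zero on $\pa G'$, and $O(|z|)$ at infinity. Its expansion at infinity is therefore
\[
U=\gamma_0+\gamma_1\log|z|+\gamma_2x_2+\gamma(1-2x_1)+O(1/|z|).
\]
Since $U=0$ on the line $x_1=\frac12$, we have $\gamma_0=\gamma_1=\gamma_2=0$. Proposition \ref{limit}(ii) gives $\gamma>0$, and we normalize so that $\gamma=1$.

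We compare $U$ with
\[
V=1-2x_1+\frac1L\log\frac{|z|}{|z-1|},
\]
which is also harmonic in $G'$ and odd under the reflection. On $|z|=a$ we have $V=-2x_1-L^{-1}\log|1-z|$, so $|V|\le3a$ on $\pa G'$. Moreover, $U-V\to0$ at infinity. By the maximum principle, $|U-V|\le3a$ in $G'$. The circle $|z|=\frac9{10}$ has distance at least $d=\frac1{20}$ from $\pa G'$. The interior gradient estimate for harmonic functions gives $|\nabla(U-V)|\le(2/d)\cdot3a=120a$ on this circle.

The functions
\[
F=z\,(U_{x_1}-iU_{x_2}),\qquad F_0=z\,(V_{x_1}-iV_{x_2})=-2z+\frac1{L(1-z)}
\]
are holomorphic in $a<|z|<1-a$. On $|z|=\frac9{10}$ we have $|F-F_0|\le108a\le5.4$ and $|F_0|\le5.2$. Hence
\begin{equation}\label{squares}
|F^2-F_0^2|\le108a\,(5.4+10.4)\le2000a\qquad\text{on }|z|=\tfrac9{10}.
\end{equation}
On $|z|=a$ the tangential derivative of $U$ vanishes, so $F=a\,\pa_rU$ and $F^2=a^2|\nabla U|^2$ there. Writing $z=-ae^{i\theta}$, and using evenness and Cauchy's theorem, we obtain
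\[
(-1)^na^{2-n}I_n(U)=\frac1{2\pi i}\oint_{|z|=a}\frac{F^2}{z^{n+1}}\,dz=\frac1{2\pi i}\oint_{|z|=9/10}\frac{F^2}{z^{n+1}}\,dz .
\]
By \eqref{squares}, replacing $F$ by $F_0$ changes the last expression by at most $2000a(10/9)^n$. It then becomes the coefficient of $z^n$ in
\[
F_0^2=4z^2-\frac{4z}{L(1-z)}+\frac1{L^2(1-z)^2}.
\]
For $n\ge3$ this coefficient is $(n+1-4L)/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laplace}]
We apply \eqref{coefficient} with two values of $L$, using $\log\frac{10}9<0.106$.

For $n\ge4$ take $L=3n$. The main term is $(1-11n)/(9n^2)<-1/n$, and the error is at most $2000e^{-2.8n}<1/n$. Hence $(-1)^nI_n(U)<0$. For example, if $n=4$ and $a=e^{-12}$, then $a^{-2}I_4(U)$ is within $0.03$ of $-43/144$.

For $n\ge115$ take $L=n/5$. The main term exceeds $5/n$, and the error is at most $2000e^{-0.094n}<5/n$. Hence $(-1)^nI_n(U)>0$.

$(i)$ Use the first choice for even $n$ and the second for odd $n$. In both cases $I_n(U)<0$, and Proposition \ref{limit}(iii) gives a pair with $\lon<\loff$.

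$(ii)$ For $n\ge115$ both choices are available. So $\lon-\loff$ takes both signs on the convex set of parameters $(R,c,a,\ep)$ defined by \eqref{param}. The eigenvalue depends continuously on these parameters and on $t$. Indeed, nearby domains are related by diffeomorphisms that are $C^1$-close to the identity, and one can change variables in \eqref{vari}. Hence $\lon=\loff$ for some parameters. For this pair, the even $2\pi/n$-periodic function $\la_1(\Om_t)$ has equal values at $0$ and $\pi/n$. It therefore attains its global maximum or its global minimum at some $t\in(0,\pi/n)$. For such $t$, all axes of $P_t$ pass through $0$ and none is the $x_1$-axis. So none passes through the center of $B$.
\end{proof}

\subsection{Large values of $p$}

\begin{proof}[Proof of Theorem \ref{largep}]
Juutinen, Lindqvist and Manfredi \cite{JLM} proved that, for a bounded domain $\Om$, the number $\la_1(\Om)^{-1/p}$ tends to the inradius of $\Om$ as $p\to\infty$. So it suffices to show that $\Om_s$ has a larger inradius than $\Om_t$.

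Write $[r,\theta]=-re^{i\theta}$ and $\|\theta\|=\dist(\theta,\frac{2\pi}n\Z)$. As $P$ is in the OFF position, $f(\theta)$ is a strictly increasing function of $\|\theta\|$. Put $\delta(r,\psi)=\dist([r,\psi],P)$. By symmetry, $\dist([r,\theta],P_t)=\delta(r,\|\theta-t\|)$. We first show that
\begin{equation}\label{distance}
\delta(r,\psi')>\delta(r,\psi)\qquad\text{if }0\le\psi'<\psi\le\pi/n\text{ and }\delta(r,\psi)>0 .
\end{equation}
Since $r>f(\psi)>f(\psi')$, the point $[r,\psi']$ lies outside $\overline P$. Let $[q,\omega]\in\pa P$ be a nearest point to it. Replacing $\omega$ by $\|\omega\|$, we may assume that $0\le\omega\le\pi/n$. Put $\widetilde\omega=\min(\omega+\psi-\psi',\pi/n)$. Then $[q,\widetilde\omega]\in\overline P$ and $|\widetilde\omega-\psi|\le|\omega-\psi'|$. If $\omega<\pi/n$, then $[q,\widetilde\omega]$ is an interior point of $P$. If $\omega=\pi/n$, then the inequality between the angles is strict. In both cases \eqref{distance} follows.

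Let $D([r,\theta],\varrho)$, with $|\theta|\le\pi$, be a largest disk in $\Om_t$, and put $\psi=\|\theta-t\|$. Then $|\theta|+\psi\ge\|t\|=t>s$. Put $\mu=s/(|\theta|+\psi)<1$ and $x=[r,\mu|\theta|]$. The distance from $[r,\theta]$ to the center of $B$ increases strictly with $|\theta|$. Also $s-\mu|\theta|=\mu\psi$. Together with \eqref{distance}, this gives
\[
R-|x+c|\ge\varrho,\qquad\dist(x,P_s)=\delta(r,\mu\psi)\ge\varrho .
\]
The first inequality is strict if $\theta\ne0$, and the second if $\psi\ne0$. So at least one of them is strict.

If the first is strict, replace $x$ by $(1+\ep)x$ with $\ep>0$ small. Since $P_s\subset(1+\ep)P_s$, the new point has distance at least $(1+\ep)\varrho$ from $P_s$. If only the second is strict, then $R-|x+c|=\varrho<R$, and we move $x$ slightly towards the center of $B$. In either case both inequalities become strict. Thus $\Om_s$ contains a disk of radius greater than $\varrho$.
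\end{proof}

\begin{remark}[The error in the earlier argument]\label{error}
The faulty step is in the proof of \cite[Proposition 3.3]{CG}. Take $n$ even and $0<t<\pi/n$, and let $u_t$ be the normalized first eigenfunction of $\Om_t$. Here $\pa P_t=\{f(\phi-t)e^{i\phi}\}$. For $0\le k<2n$ put
\[
J_k=\int_{k\pi/n}^{(k+1)\pi/n}\big|\nabla u_t\big(f(\phi)e^{i(\phi+t)}\big)\big|^p\,f(\phi)\,|f'(\phi)|\,d\phi .
\]
On the $k$th interval $f'$ has the sign $(-1)^k$, so Hadamard's formula reads
\[
\frac1{p-1}\,\frac{d}{dt}\la_1(\Om_t)=\sum_{\substack{0\le k<n\\k\ {\rm even}}}(J_{k+1}-J_k)+\sum_{\substack{n\le k<2n\\k\ {\rm even}}}(J_{k+1}-J_k).
\]
The reflection inequalities of \cite[Proposition 3.2]{CG} say that, in each pair, the arc nearer to the negative $x_1$-axis carries the larger gradient. This gives $J_{k+1}\ge J_k$ in the first sum, but $J_{k+1}\le J_k$ in the second. The two sums thus have \emph{opposite} signs, and at $t=0$ they cancel exactly. The same happens with the pairing used for odd $n$. In \cite{CG} the first sum is examined, and the second is said to have the same sign by analogy.

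The proof of the nodal set theorem \cite[Theorem 1.2]{CG} uses Statement S when $c>0$, and so it is incomplete in that case. We make no claim about the truth of that theorem.
\end{remark}

\subsection*{Open Problem}
For which pairs $(p,n)$ is $\la_1(\Om_t)$ nondecreasing on $[0,\pi/n]$ for every admissible $(B,P)$? Our results do not decide the cases $n=2$ and $n=3$, even for $p=2$.

\begin{thebibliography}{99}

\bibitem{AA} T. V. Anoop and K. Ashok Kumar. Domain variations of the first eigenvalue via a strict Faber--Krahn type inequality. arXiv:2202.04033, 2022.

\bibitem{ABS} T. V. Anoop, V. Bobkov, and S. Sasi. On the strict monotonicity of the first eigenvalue of the $p$-Laplacian on annuli. \emph{Trans. Amer. Math. Soc.}, 370:7181--7199, 2018.

\bibitem{CG} A. M. H. Chorwadwala and M. Ghosh. Optimal shapes for the first Dirichlet eigenvalue of the $p$-Laplacian and dihedral symmetry. arXiv:2108.04039, 2021. Statement numbers refer to the arXiv text.

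\bibitem{CR} A. M. H. Chorwadwala and S. Roy. How to place an obstacle having a dihedral symmetry centered at a given point inside a disk so as to optimize the fundamental Dirichlet eigenvalue. arXiv:1707.01368, 2017.

\bibitem{EK} A. El Soufi and R. Kiwan. Extremal first Dirichlet eigenvalue of doubly connected plane domains and dihedral symmetry. \emph{SIAM J. Math. Anal.}, 39:1112--1119, 2007. arXiv:0705.1262.

\bibitem{GS} J. Garc\'ia Meli\'an and J. Sabina de Lis. On the perturbation of eigenvalues for the $p$-Laplacian. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 332:893--898, 2001.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{HKK} E. M. Harrell, P. Kr\"oger, and K. Kurata. On the placement of an obstacle or a well so as to optimize the fundamental eigenvalue. \emph{SIAM J. Math. Anal.}, 33:240--259, 2001.

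\bibitem{Hersch} J. Hersch. The method of interior parallels applied to polygonal or multiply connected membranes. \emph{Pacific J. Math.}, 13:1229--1238, 1963.

\bibitem{JLM} P. Juutinen, P. Lindqvist, and J. J. Manfredi. The $\infty$-eigenvalue problem. \emph{Arch. Ration. Mech. Anal.}, 148:89--105, 1999.

\bibitem{Kesavan} S. Kesavan. On two functionals connected to the Laplacian in a class of doubly connected domains. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 133:617--624, 2003.

\bibitem{Lieberman} G. M. Lieberman. Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.}, 12:1203--1219, 1988.

\bibitem{Lindqvist} P. Lindqvist. On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$. \emph{Proc. Amer. Math. Soc.}, 109:157--164, 1990.

\bibitem{Lukacs} E. Lukacs. \emph{Characteristic Functions}. Griffin, second edition, 1970.

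\bibitem{Morrey} C. B. Morrey, Jr. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. II. Analyticity at the boundary. \emph{Amer. J. Math.}, 80:219--237, 1958.

\bibitem{Tolksdorf} P. Tolksdorf. Regularity for a more general class of quasilinear elliptic equations. \emph{J. Differential Equations}, 51:126--150, 1984.

\bibitem{Trudinger} N. S. Trudinger. On Harnack type inequalities and their application to quasilinear elliptic equations. \emph{Comm. Pure Appl. Math.}, 20:721--747, 1967.

\bibitem{Vazquez} J. L. V\'azquez. A strong maximum principle for some quasilinear elliptic equations. \emph{Appl. Math. Optim.}, 12:191--202, 1984.

\end{thebibliography}

\end{document}
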